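# A short proof of the double quantization of CPⁿ-type orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donin, Gurevich and Khoroshkin quantized the pencil spanned by the Kirillov–Kostant–Souriau and R-matrix brackets on orbits of projective-space type, using operators on quantum generalized Verma modules. We give an elementary proof of their theorem. We factor the generators as $x_iy_j$ in a $q$-Weyl algebra and sort words. One lemma then gives flatness, the quadratic presentation and faithfulness together, and the Poisson pencil is read from a four-line table.

## 1. Introduction

Fix $n\ge2$ and $c\in\mathbb C$. Let $\mathcal O$ be the variety of $n\times n$ matrices $(L_{ij})$ of rank at most one and trace $c$. For $c\neq0$ it is the coadjoint orbit of $c\omega_1$ in $\mathfrak{sl}_n^*$. These are all the orbits of $\mathbb{CP}^{n-1}$ type, since $c\omega_{n-1}$ is conjugate to $-c\omega_1$. The two brackets on $\mathcal O$ are

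$$\{L_{ij},L_{kl}\}_{KKS}=\delta_{jk}L_{il}-\delta_{il}L_{kj},\qquad 
\{u,v\}_R=\sum_{i<j}\big(E_{ij}u\cdot E_{ji}v-E_{ji}u\cdot E_{ij}v\big),$$

where the matrix units $E_{ij}$ act as vector fields.

### Previous results

Donin and Shnider [DS] proved that this pencil has a formal quantization. Donin, Gurevich and Khoroshkin [DGK] defined an algebra $\mathcal A_{\hbar,q}$ by explicit relations of degree at most two. Their main theorem says that it is a flat $U_q(\mathfrak{sl}_n)$-covariant deformation of $\mathbb C[\mathcal O]$, that it is realized by operators on $q$-deformed generalized Verma modules, and that it quantizes the pencil.

Their proof finds the operators by induction on the rank. It obtains the pencil from a computation with the universal R-matrix and an earlier theorem on braided-commutative algebras. It states without proof that the annihilator is generated in degree two.

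Donin and Mudrov later gave two more general constructions, both based on the reflection equation algebra.

- [DM1] treats all semisimple orbits. It uses the universal R-matrix, the isomorphism $U_h(\mathfrak g)\cong U(\mathfrak g)[[h]]$ and the one-parameter quantization theorem for generalized Verma modules.
- [DM2] treats symmetric orbits, among others. It uses characters of the reflection equation algebra, a twist relating that algebra to quantum matrices, and an embedding into the quantized functions on the group.

### What is new

The contribution is a direct proof of the full theorem of [DGK] that uses none of these tools and no earlier quantization theorem. It gives a basis over a polynomial ring, so flatness also holds at roots of unity and for $c=0$. It does not cover the other orbits treated in [DM1, DM2].

The objects we use are known. The $q$-Weyl algebra is due to Pusz–Woronowicz [PW] and Wess–Zumino [WZ], and we use Hayashi's oscillator realization of $U_q(\mathfrak{sl}_n)$ [H]. Quantum projective spaces are built from quantum Hopf fibrations in [VS, KV, DN]. For $n=2$, Grosse, Madore and Steinacker [GMS] build the $q$-fuzzy sphere from bilinears in covariant oscillators.

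### Statement

Put $[s]=(q^s-q^{-s})/(q-q^{-1})$. Let $U=U_q(\mathfrak{sl}_n)$, with $K_i=q^{h_i}$ and

$$\Delta e_i=e_i\otimes1+K_i^{-1}\otimes e_i,\qquad \Delta f_i=1\otimes f_i+f_i\otimes K_i .$$

Modules are graded by weights, so the relation $[e_i,f_i]=[h_i]$ also makes sense at $q=\pm1$. Call a number $q=e^\nu$ *good* if $\nu=0$ or $q$ is not a root of unity. Write $V_\lambda$ for the irreducible module of highest weight $\lambda$, and put $\theta=\omega_1+\omega_{n-1}$.

The vector representation $V$ and its dual have bases $x_j$ and $y_j$, of weights $\varepsilon_j$ and $-\varepsilon_j$. The nonzero actions are

$$e_i\cdot x_{i+1}=x_i,\quad f_i\cdot x_i=x_{i+1},\quad e_i\cdot y_i=-qy_{i+1},\quad f_i\cdot y_{i+1}=-q^{-1}y_i. \tag{1}$$

Let $B=\mathbb C[q^{\pm1},t]$ and $z_i=x_1y_1+\dots+x_iy_i$. Let $W$ be the $B$-algebra with generators $x_i,y_i$ and relations

$$\begin{gathered}
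x_jx_i=qx_ix_j,\quad y_iy_j=qy_jy_i\quad(i<j),\qquad y_jx_i=qx_iy_j\quad(i\ne j),\\
y_ix_i=x_iy_i+(q^2-1)z_i+t .
\end{gathered}\tag{2}$$

Grade $W$ by $\deg x_i=1$ and $\deg y_i=-1$, and define

$$A=W_0/(z_n-c),\qquad L_{ij}=x_iy_j .$$

Write $A_{q,t}$ for a numerical specialization of $A$.

**Theorem.**

(a) $A$ is a free $B$-module, and $A/(q-1,t)A=\mathbb C[\mathcal O]$.

(b) $A$ is generated by the $L_{ij}$, with defining relations of degree at most two.

(c) The formulas (1) make $A$ a $U$-module algebra. For good $q$ and every $t$, we have $A_{q,t}\cong\bigoplus_{k\ge0}V_{k\theta}$.

(d) Suppose $q$ is good, $t\ne0$ and $c=tq^{\mu-1}[\mu]$. Then $A_{q,t}$ acts faithfully on the generalized Verma module $M_\mu$ of highest weight $\mu\omega_1$. The action is covariant: $u(av)=(u_{(1)}\cdot a)(u_{(2)}v)$ for $u\in U$.

(e) For $q=e^\nu$ and $u,v\in A$,
$$uv-vu\equiv(t+c\nu)\{u,v\}_{KKS}+\nu\{u,v\}_R \pmod{(t,\nu)^2}.$$

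(f) For good or formal $q$, the algebra $A$ is the algebra $\mathcal A_{\hbar,q}$ of [DGK, §6]. Their parameters $\alpha_0$, $\hbar$ and $\gamma(q)=q^{\pm n}$ are related to ours by
$$\alpha_0=c,\qquad \alpha_0(\gamma(q)+\hbar)=b:=q^nc+q^{-1}[n]t .$$

Freeness survives base change. So (a) gives the flatness of the formal two-parameter family and of its subfamilies, including $\mathcal A_q=\mathcal A_{\hbar,q}/(\hbar)$.

We use one textbook fact: for good or formal $q$, finite-dimensional $U$-modules decompose as their classical counterparts do, in particular by the Littlewood–Richardson rule [CP]. It is needed only for the decomposition in (c) and the comparison in (f).

## 2. The operators

Let $q,t,\mu$ be as in (d). Take a vector space with basis $v_m$, where $m\in(\mu+\mathbb Z)\times\mathbb Z_{\ge0}^{n-1}$. Regard $m_j$ and $\sigma_j=m_1+\dots+m_j$ as diagonal operators, with $\sigma_0=0$. Put

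$$a_j^+v_m=v_{m+\varepsilon_j},\qquad a_j^-v_m=[m_j]v_{m-\varepsilon_j}.$$

Oscillators with different indices commute, and

$$a_j^+a_j^-=[m_j],\qquad a_j^-a_j^+=[m_j+1].\tag{3}$$

The standard oscillator action of $U$ [H] is

$$e_i=a_i^+a_{i+1}^-,\qquad f_i=a_{i+1}^+a_i^-,\qquad h_i=m_i-m_{i+1}.$$

The span $M_\mu$ of the $v_m$ with $\sigma_n=\mu$ is the module used in [DGK]. It has the character of the parabolically induced module, so it equals that module whenever $v_{(\mu,0,\dots,0)}$ generates it. This fails only if $[\mu-k]=0$ for some integer $k\ge0$. To get the induced module in that case too, use $a_1^+v_m=[m_1+1]v_{m+\varepsilon_1}$ and $a_1^-v_m=v_{m-\varepsilon_1}$. This preserves (3), and the proof of the theorem applies to both versions.

Define

$$x_j=a_j^+q^{\sigma_j},\qquad y_j=t\,a_j^-q^{\sigma_{j-1}}.\tag{4}$$

**Lemma 1.** *These operators satisfy (2) and are covariant with respect to (1). Moreover $z_j=tq^{\sigma_j-1}[\sigma_j]$. In particular $z_n=c$ on $M_\mu$, so $A_{q,t}$ acts on $M_\mu$.*

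*Proof.* Moving $q^{\sigma_j}$ to the right past $a_i^\pm$ gives a factor $q^{\pm1}$ if $i\le j$, and no factor otherwise. This proves the first line of (2). By (3),

$$x_jy_j=tq^{\sigma_j+\sigma_{j-1}-1}[m_j],\qquad y_jx_j=tq^{\sigma_j+\sigma_{j-1}}[m_j+1].$$

The first expression is $tq^{\sigma_j-1}[\sigma_j]-tq^{\sigma_{j-1}-1}[\sigma_{j-1}]$, which gives the formula for $z_j$. The identity

$$[m+1]-q^{\pm1}[m]=q^{\mp m}\tag{5}$$

then gives $y_jx_j-x_jy_j=tq^{2\sigma_j}=(q^2-1)z_j+t$.

The operators have the correct weights. So covariance means that each $\phi\in\{x_j,y_j\}$ satisfies

$$e_i\phi-(K_i^{-1}\cdot\phi)e_i=e_i\cdot\phi,\qquad f_i\phi-\phi f_i=(f_i\cdot\phi)K_i .$$

Among the $\sigma_j$, the operators $e_i$ and $f_i$ change only $\sigma_i$. Hence they commute with $x_j$ and $y_j$ for $j\ne i,i+1$, and

$$e_ix_i=q^{-1}x_ie_i,\quad e_iy_{i+1}=q^{-1}y_{i+1}e_i,\quad f_ix_{i+1}=x_{i+1}f_i,\quad f_iy_i=y_if_i .$$

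The four remaining cases follow from (3) and (5):

$$\begin{aligned}
e_ix_{i+1}-qx_{i+1}e_i&=a_i^+\big([m_{i+1}+1]-q[m_{i+1}]\big)q^{\sigma_{i+1}}=x_i,\\
e_iy_i-qy_ie_i&=ta_{i+1}^-\big([m_i]-q[m_i+1]\big)q^{\sigma_{i-1}}=-qy_{i+1},\\
f_ix_i-x_if_i&=a_{i+1}^+\big([m_i+1]-q^{-1}[m_i]\big)q^{\sigma_i}=x_{i+1}K_i,\\
f_iy_{i+1}-y_{i+1}f_i&=ta_i^-\big([m_{i+1}]-q^{-1}[m_{i+1}+1]\big)q^{\sigma_i}=-q^{-1}y_iK_i .\qquad\square
\end{aligned}$$

## 3. Sorting: proof of (a)–(d)

The *content* of a word in the letters $x_i,y_i$ is the corresponding commutative monomial. Every content of degree zero is uniquely of the form

$$x^{\lambda^+}y^{\lambda^-}\prod_{i=1}^n(x_iy_i)^{p_i},$$

where $\lambda\in\mathbb Z^n$ has sum zero, $\lambda^\pm$ are its positive and negative parts, and $p_i\ge0$. For each $\lambda$, fix a product $L^\lambda$ of the $L_{ij}$ with content $x^{\lambda^+}y^{\lambda^-}$. The *standard monomials* are

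$$L^\lambda L_{11}^{p_1}\cdots L_{n-1,n-1}^{p_{n-1}}.$$

**Lemma 2.**

(i) *The $L_{ij}$ generate $A$. Using only relations of degree at most two in the $L_{ij}$, any product of them can be rewritten as a $B$-combination of standard monomials of no greater length.*

(ii) *For $q,t,\mu$ as in (d), the standard monomials act on $M_\mu$ by linearly independent operators.*

*Proof.* (i) The *height* of a word is the sum of its indices. Write $u\sim v$ if, for some integer $r$, the difference $u-q^rv$ is a combination of words of smaller height than $u$ and no greater length.

The last relation in (2) reads $y_ix_i=q^2x_iy_i+(q^2-1)z_{i-1}+t$. Thus any two letters commute up to $\sim$, and every word is equivalent to each of its rearrangements.

A word of degree zero can be rearranged into a product of the $L_{ij}$. By induction on height, it is a combination of such products, of no greater height or length. So the $L_{ij}$ generate $A$, and they satisfy relations

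$$L_{ij}L_{kl}\sim L_{kj}L_{il},\qquad L_{ij}L_{kl}\sim L_{il}L_{kj},\qquad L_{nn}=c-\sum_{i<n}L_{ii}\sim0,\tag{6}$$

whose error terms are combinations of products of at most two $L$'s.

In any product of $L$'s, the first two relations let us permute the first indices and the second indices independently. So, using only (6), the product is equivalent to the monomial $L^\lambda L_{11}^{p_1}\cdots L_{nn}^{p_n}$ of the same content. This monomial is standard if $p_n=0$, and is equivalent to $0$ otherwise. Induction on height proves (i).

(ii) The $L_{ii}=z_i-z_{i-1}$ act diagonally. A linear relation among the standard monomials on $M_\mu$ therefore has the form

$$\sum_\lambda L^\lambda P_\lambda(z_1,\dots,z_{n-1})=0,$$

with finitely many polynomials $P_\lambda$. We must show that they all vanish.

Apply the relation to $v_m$ with $m_2,\dots,m_n$ all large. Since $q$ is good, $[k]$ and $[\mu-k]$ are nonzero for all large integers $k$. So each $L^\lambda v_m$ is a nonzero multiple of $v_{m+\lambda}$. Hence each $P_\lambda$ vanishes at the point

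$$z_j=tq^{\sigma_j-1}[\sigma_j],\qquad \sigma_j=\mu-m_{j+1}-\dots-m_n .$$

Here $z_j$ is an injective function of $\sigma_j\in\mu+\mathbb Z$. Varying $m_2$ moves only $z_1$, through infinitely many values, so the vanishing holds for arbitrary $z_1$. Varying $m_3$ then shows that it holds for arbitrary $z_2$, and so on. Thus $P_\lambda=0$. $\square$

The pairs $(q,t)$ allowed in (d) are Zariski dense. Indeed, if $q$ is not a root of unity and $t\ne0,(1-q^2)c$, we can solve $q^{2\mu}=1+(q^2-1)c/t$ for $\mu$.

By (ii), a $B$-combination of standard monomials that acts as zero on all these modules has coefficients vanishing on a dense set. Its coefficients are therefore zero. Together with (i), this proves:

> **(∗)** The standard monomials form a $B$-basis of $A$. An element of $A$ that acts as zero on every $M_\mu$ is zero.

**Proof of (a).** Freeness is part of (∗). At $q=1$, $t=0$ we get $\mathbb C[x,y]_0/(z_n-c)$. Since $z_n-c$ is irreducible, this is the ring of functions generated by the $x_iy_j$ on the quadric $z_n=c$. The map $(x,y)\mapsto(x_iy_j)$ sends the quadric onto $\mathcal O$, so this ring is $\mathbb C[\mathcal O]$.

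**Proof of (b).** The relations (6) reduce every product to a combination of basis elements. So they are defining relations.

**Proof of (c) and (d).** The free algebra $T(V\otimes V^*)$ on the $L_{ij}$ is a $U$-module algebra. By Lemma 1 it acts covariantly on each $M_\mu$, so the annihilators are $U$-stable. By (∗), their intersection is the kernel of $T(V\otimes V^*)\to A$. Hence $A$ is a module algebra acting covariantly. Faithfulness is Lemma 2(ii).

Let $A_{\le k}$ be the span of the products of at most $k$ generators. It is a $U$-submodule, with a basis consisting of the standard monomials with at most $k$ factors. Multiplying their contents by powers of $x_ny_n$ gives a weight-preserving bijection onto the monomials of bidegree $(k,k)$. So $A_{\le k}$ has the character of

$$S^kV\otimes S^kV^*=V_0\oplus V_\theta\oplus\dots\oplus V_{k\theta}.\tag{7}$$

This gives the decomposition in (c). $\square$

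## 4. The Poisson pencil: proof of (e)

Modulo $(t,\nu)^2$, commutators in $W$ are obtained from those of the generators by the Leibniz rule on $\mathbb C[x,y]$. We compare them with three skew biderivations:

- $\{\,,\}_R$, defined as in §1 with $E_{ij}=x_i\partial_{x_j}-y_j\partial_{y_i}$;
- the canonical bracket $\{\,,\}_0$, with $\{y_i,x_j\}_0=\delta_{ij}$;
- $\{u,v\}_D=D_yu\,D_xv-D_xu\,D_yv$, where $D_x=\sum x_i\partial_{x_i}$ and $D_y=\sum y_i\partial_{y_i}$.

| Pair | Commutator from (2) | $\{\,,\}_R$ | $\{\,,\}_0$ | $\{\,,\}_D$ |
|---|---|---|---|---|
| $x_j,x_i\ (i<j)$ | $\nu x_ix_j$ | $x_ix_j$ | $0$ | $0$ |
| $y_i,y_j\ (i<j)$ | $\nu y_iy_j$ | $y_iy_j$ | $0$ | $0$ |
| $y_j,x_i\ (i\ne j)$ | $\nu x_iy_j$ | $0$ | $0$ | $x_iy_j$ |
| $y_i,x_i$ | $t+2\nu z_i$ | $z_{i-1}-(z_n-z_i)$ | $1$ | $x_iy_i$ |

In every row, and hence on all polynomials, the commutator equals

$$\nu\{\,,\}_R+(t+\nu z_n)\{\,,\}_0+\nu\{\,,\}_D .$$

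In degree zero we have $D_x=D_y$, so the last term vanishes. Also $\{x_iy_j,x_ky_l\}_0=\delta_{jk}x_iy_l-\delta_{il}x_ky_j$, which is the KKS bracket. Setting $z_n=c$ gives (e). $\square$

## 5. The relations of [DGK]: proof of (f)

The quantization is now constructed. It remains to check that its relations, with their constants, are those of [DGK]. Here $q$ is good or formal, and $t$ is a number or a variable.

### Their algebra in our notation

By (1), we have $V\otimes V^*=\mathfrak g_q\oplus\langle z_n\rangle$, where $z_n$ is invariant and $\mathfrak g_q\cong V_\theta$. The basis of $\mathfrak g_q$ used in [DGK, §4] is

$$g_{ij}=q^{j-1}L_{ij}\ \ (i\ne j),\qquad H_i=q^{i-1}L_{ii}-q^{i+1}L_{i+1,i+1},$$

where $H_i$ is their $t_i$. The projection onto $\mathfrak g_q$ sends $L_{ij}$ to

$$\bar L_{ij}=L_{ij}-\delta_{ij}\,q^{n+1-2i}z_n/[n].$$

In particular, $q\bar L_{11}=\sum_k[n-k]H_k/[n]$ and $-q^{n-1}\bar L_{nn}=\sum_k[k]H_k/[n]$. With these substitutions, the six tensors in their relations are as follows (the last three up to powers of $q$):

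$$\begin{aligned}
s_0&=\textstyle\sum_{i,k}q^{2k-1}\bar L_{ik}\otimes\bar L_{ki},\\
s^1&=\textstyle q^{n-3}\sum_kq^{2k-1}\bar L_{1k}\otimes\bar L_{kn},\\
s^2&=\textstyle\sum_kq^{n+\delta_{k1}-\delta_{kn}}\bar L_{kn}\otimes\bar L_{1k},\\
s^3&=L_{1n}\otimes L_{1,n-1}-q^{-1}L_{1,n-1}\otimes L_{1n},\\
s^4&=L_{1n}\otimes L_{2n}-q^{-1}L_{2n}\otimes L_{1n},\\
s^5&=qL_{1n}\otimes L_{2,n-1}-L_{1,n-1}\otimes L_{2n}-L_{2n}\otimes L_{1,n-1}+q^{-1}L_{2,n-1}\otimes L_{1n}.
\end{aligned}$$

Omit $s^5$ if $n=3$, and omit $s^3,s^4,s^5$ if $n=2$. The arXiv text of [DGK] has a misprint in $s_0$: the factor $q^{-1}$ before its last sum must be $q$ for $s_0$ to be invariant, as one sees already for $n=2$.

The algebra $A'=\mathcal A_{\hbar,q}$ is the quotient of $T(\mathfrak g_q)$ by the following relations and all their $U$-descendants:

$$\begin{gathered}
s^3=s^4=s^5=0,\qquad s_0=q^n\frac{[n-1]}{[n]}\,bc,\\
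s^1=q^{n-2}\,\frac{[n-1]b-c}{[n]}\,g_{1n},\qquad s^2=q\,\frac{[n-1]c-b}{[n]}\,g_{1n}.
\end{gathered}\tag{8}$$

### The relations hold in $A$

For $j\neq k$ we have $L_{ij}L_{kl}=qx_ix_ky_jy_l$. So each of $s^3,s^4,s^5$ acquires a factor $x_1x_2-q^{-1}x_2x_1$ or $y_ny_{n-1}-q^{-1}y_{n-1}y_n$. Both factors are zero.

On $y_jM_\mu$ the operator $z_n$ equals $tq^{\mu-2}[\mu-1]=q^{-2}(c-t)$. By (∗),

$$x_iz_ny_j=q^{-2}(c-t)L_{ij}\quad\text{in }A.\tag{9}$$

Since $y_kx_k=q^2z_k-z_{k-1}+t$, the sum $\sum_kq^{2k-1}y_kx_k$ telescopes to $q^{2n+1}z_n+q^n[n]t$. Put $\kappa=q^nc/[n]$. Then (9) gives

$$\sum_kq^{2k-1}L_{ik}L_{kj}=\beta L_{ij},\qquad \beta=q^{2n-1}(c-t)+q^n[n]t=\kappa+q^n\frac{[n-1]}{[n]}b .$$

In $A$ we have $\bar L_{ij}=L_{ij}-\delta_{ij}q^{1-2i}\kappa$. Therefore

$$\sum_kq^{2k-1}\bar L_{ik}\bar L_{kj}=(\beta-2\kappa)L_{ij}+\delta_{ij}q^{1-2i}\kappa^2 .$$

The $(1,n)$ entry gives $s^1=q^{-2}(\beta-2\kappa)g_{1n}$, and the trace gives $s_0=(\beta-\kappa)c$. Both agree with (8).

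Without bars, the $k$-th term of $s^2$ equals $q^{n+1}x_1(x_ky_k)y_n$, by (2). By (9), these terms sum to $(c-t)g_{1n}$. The bars subtract $(q^n+q^{-n})\kappa L_{1n}$, so

$$s^2=\Big(c-t-\frac{q^{n+1}+q^{1-n}}{[n]}\,c\Big)g_{1n}.$$

This agrees with (8), because $[n]-q^{1-n}=q[n-1]$.

The descendants hold by (c). We obtain a surjection $A'\to A$.

### The relations suffice

Every $e_i$ kills the six tensors. Since the bar is a module map, we may check this without bars, using (1).

- In $\sum_kx_k\otimes y_k$, in $\Omega=\sum_kq^{2k-1}y_k\otimes x_k$ and in $s^2$, only the terms $k=i$ and $k=i+1$ contribute, and they cancel.
- The same then holds for $\sum_jx_j\otimes\Omega\otimes y_j$ and $x_1\otimes\Omega\otimes y_n$, which give $s_0$ and $s^1$.
- In $s^3,s^4,s^5$, only $e_1$ and $e_{n-1}$ contribute, and their terms cancel in pairs.

The tensors are nonzero. For $n\ge3$, $s^1$ and $s^2$ are independent, since $L_{12}\otimes L_{2n}$ occurs only in $s^1$. The Littlewood–Richardson rule gives

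$$V_\theta^{\otimes2}=V_{2\theta}\oplus V_0\oplus V_\theta\oplus V_\theta\oplus V_{2\omega_1+\omega_{n-2}}\oplus V_{\omega_2+2\omega_{n-1}}\oplus V_{\omega_2+\omega_{n-2}},$$

with the last summand omitted for $n=3$ and the last four omitted for $n=2$. So our tensors generate all the summands other than $V_{2\theta}$.

It follows that $A'_{\le2}$ is spanned by $1+\dim V_\theta+\dim V_{2\theta}$ elements. By (7), this number is the rank of the free module $A_{\le2}$. The surjection $A'_{\le2}\to A_{\le2}$ is therefore bijective. Hence the defining relations (6) of $A$ hold in $A'$, and $A'=A$. $\square$

## 6. Complements

**The pencil in the original parameters.** For $c\ne0$, the substitution in (f) gives $t+c\nu\equiv c(\hbar/n\pm\nu)$ to first order. So $\hbar$ quantizes $\frac cn\{\,,\}_{KKS}$, and $\nu$ quantizes $\{\,,\}_R\pm c\{\,,\}_{KKS}$.

**The annihilator.** Put $\alpha=tq^{\mu-1}$. Then $c=\alpha[\mu]$ and $b=\alpha[\mu+n]$, and (4) gives exactly the operators of [DGK, Proposition 5]. By (d) and (f), the relations (8) and their descendants generate the annihilator of $M_\mu$ in $T(\mathfrak g_q)$, for every $\mu$ and every $\alpha\ne0$.

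**Uniqueness of the action.** On the induced module, or on its finite-dimensional quotient, a covariant action of $\mathfrak g_q$ is unique up to a scalar. Indeed, it is determined by the operator $g_{n1}$. This operator commutes with all the $f_i$, so it is determined by its value on the highest vector. That value lies in a weight space of dimension at most one.

**Realization on a fixed space.** Index the basis of the first version of $M_\mu$ by $(m_2,\dots,m_n)$. By (4), the matrix entries of the $L_{ij}$ are $\mathbb C[q^{\pm1}]$-multiples of

$$tq^{2\mu}=t+(q^2-1)c\qquad\text{or}\qquad tq^\mu[\mu-k]=q^{k+1}c-tq^{2\mu}[k]\quad(k\in\mathbb Z).$$

So the entries lie in $B$. By density and (∗), they define a faithful representation of the whole family $A$ on one free $B$-module, and it can be specialized at any parameter value. For fixed good $q$ and $c\ne0$, it remains faithful over $\mathbb C[t]=\mathbb C[\hbar]$, by Lemma 2(ii). This is the realization in $(\operatorname{End}M)[[\hbar]]$ of [DGK, §6].
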